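\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}

\title{Centers of knotted surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract:}
Every finitely generated abelian group is the center of a high-dimensional knot group, while the center of a classical knot group is trivial or infinite cyclic. In this paper we settle the remaining dimension: a finitely generated abelian group is the center of a 2-knot group if and only if it is $0$, $\Z/2$, $\Z$, $\Z\oplus\Z/2$ or $\Z^2$. The main step, which needs no finite generation, is that the torsion subgroup of the center has order at most two. We also show that the bounds on both rank and torsion fail in genus one. Attaching a single 1-handle to 2-knots built from twist-spun knots with coprime twist indices, we obtain knotted tori with center $\Z^n\oplus\Z/d$ for all $n$ and $d$.

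\section{Introduction}

The \textbf{center} $\zeta G$ of a knot group $G$ behaves very differently in different dimensions. Burde and Zieschang proved that the group of a nontrivial knot in $S^3$ has nontrivial center only for torus knots, where the center is infinite cyclic \cite{BZ}. At the other extreme, Hausmann and Kervaire showed that every finitely generated abelian group is the center of the group of a knotted $S^k$ in $S^{k+2}$, for each $k\geq 3$ \cite{HK}. This leaves knotted spheres in $S^4$.

\begin{quest}\label{quest:main}
Which finitely generated abelian groups are centers of 2-knot groups?
\end{quest}

The main source of examples is Zeeman's \textit{twist-spinning} \cite{Zeeman}, which makes a power of a meridian central. Twist-spins of the trefoil already give the centers $\Z$, $\Z\oplus\Z/2$ and $\Z^2$. In the other direction, Hillman proved that the center of a 2-knot group has rank at most two \cite{Hillman81}, and Yoshikawa answered Question \ref{quest:main} for fibered 2-knots \cite{Yoshikawa}. A detailed study of infinite abelian normal subgroups, together with the classification of the 2-knot groups with finite commutator subgroup, can be found in \cite[Chapter 15]{Hillman02}. However, a 2-knot group can have infinitely many ends \cite{GM}. The center of such a group is finite, and to our knowledge no bound on its order was known. We prove the sharp bound.

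\begin{restatable}{thm}{spheres}\label{thm:spheres}
Let $G$ be a 2-knot group. Then $\zeta G$ is isomorphic to $\Z/2$ or to $\Z\oplus\Z/2$, or it is torsion-free of rank at most two.
\end{restatable}

\begin{restatable}{cor}{five}\label{cor:five}
A finitely generated abelian group is the center of a 2-knot group if and only if it is isomorphic to $0$, $\Z/2$, $\Z$, $\Z\oplus\Z/2$ or $\Z^2$.
\end{restatable}

This answers Question \ref{quest:main}. We do not decide whether a torsion-free center of a 2-knot group can fail to be finitely generated.

Every high-dimensional knot group is the group of an orientable surface of some genus in $S^4$ \cite{Simon}, so these restrictions must disappear as the genus grows. One might expect bounds which depend on the genus, but there are none.

\begin{restatable}{thm}{tori}\label{thm:tori}
Let $n\geq 0$ and $d\geq 1$. There is a smoothly embedded torus in $S^4$ whose group has center $\Z^n\oplus\Z/d$.
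\end{restatable}

Our starting point was the work of Joseph and Pongtanapaisan \cite{JP}, who used the central elements of twist-spun knot groups to show that meridional rank can collapse under connected sum. When the twist indices are coprime, a suitable power of the meridian acts on one summand as the meridian does and centralizes all the others, so the summands can be treated one at a time. This mechanism goes back to Kanenobu \cite{Kanenobu96}, and it is applied to unknotting numbers in \cite{JKRS}. Jab{\l}onowski recently used it to find 1-handles which replace a free product of commutator subgroups by a free product of quotients \cite[Theorem B]{Jablonowski}. We apply it to a product of commutators instead. One handle then turns the free product into a direct product, which leads to Theorem \ref{thm:tori}.

Ruling out such centers for spheres takes other tools. We show that a central element of prime order forces the group to split over a finite subgroup, along a 3-manifold which is homologically essential in a strong sense. If the center has too much torsion, then the second homology of the group prevents this 3-manifold from being nonseparating, and a signature invariant prevents it from being separating.

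\subsection*{Organization}
In Section \ref{sec:prelims} we review the constructions of knotted surfaces and the signature invariants that we need. In Section \ref{sec:tori} we exploit coprime twist indices to prove Theorem \ref{thm:tori}. In Section \ref{sec:torsion} we bound the central torsion of a 2-knot group. In Section \ref{sec:classification} we prove Theorem \ref{thm:spheres} and Corollary \ref{cor:five}, and state what remains open.

\section{Preliminaries}\label{sec:prelims}

We work in the smooth category; see Remark \ref{rem:top} for locally flat knots. Homology has integer coefficients unless otherwise indicated, and $[x,y]=xyx^{-1}y^{-1}$. We will use the standard fact that the center of an amalgamated product $A*_FB$ with $A\neq F\neq B$ is $\zeta A\cap\zeta B\subseteq F$.

\subsection{Knotted surfaces in $S^4$}
A \textbf{2-knot} is an embedded sphere $K\subseteq S^4$, and its group is $\pi K=\pi_1(S^4\setminus K)$. Surgery on $K$ gives a closed oriented 4-manifold $M(K)$ with fundamental group $\pi K$ and the homology of $S^1\times S^3$. In particular $\chi(M(K))=0$ and $H_2(\pi K)=0$.

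If $t$ is a meridian and $H$ is the commutator subgroup, then $\pi K=H\rtimes\langle t\rangle$. The group of a connected sum is $(H_1*\cdots*H_n)\rtimes\langle t\rangle$, where the $H_i$ are the commutator subgroups of the summands. We use two more constructions.

\begin{enumerate}
\item Given $w\in\pi K$, one can attach a \textbf{1-handle} to $K$ along an arc representing $w$. The result is a torus with group $\pi K/\langle\!\langle[t,w]\rangle\!\rangle$ \cite{Boyle}.
\item Given $\gamma\in\pi K$ and a 2-knot $J$, one can replace a tubular neighborhood of a loop representing $\gamma$ by the exterior of $J$. The result is a \textbf{satellite} 2-knot in $S^4$. Its group is obtained from $\pi K*\pi J$ by identifying $\gamma$ with a meridian of $J$ \cite{Kanenobu83}.
\end{enumerate}

\subsection{Twist-spun trefoils}
The $m$-twist spin of the trefoil has group
\[B(m)=\langle t,s\mid tst=sts,\ [t^m,s]=1\rangle=H(m)\rtimes\langle t\rangle,\]
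where $H(m)$ is the fundamental group of the Brieskorn manifold $\Sigma(2,3,m)$ \cite{Zeeman,Milnor}. The meridians $t$ and $s$ are conjugate, so $s=ata^{-1}$ for some $a\in H(m)$.

\begin{lem}\label{lem:trefoil}
\hfill
\begin{enumerate}
\item $H(2)\cong\Z/3$, and $t$ acts on it by inversion.
\item If $m$ is prime to $6$, then $B(m)\cong H(m)\times\Z$. The group $H(5)$ is the binary icosahedral group, and for such $m\geq 7$ the center of $H(m)$ is infinite cyclic.
\item $H(6)$ is the integral Heisenberg group. Its center is generated by the longitude $\lambda$, which is central in $B(6)$.
\end{enumerate}
\end{lem}

\begin{proof}
The commutator subgroup of the trefoil group is free on two elements $x,y$. With suitable orientations $\lambda=[x,y]$ is the longitude, and $t^6\lambda$ is central. So making $t^6$ central amounts to making $\lambda$ central, which proves (3). If $m$ is prime to $6$, then the central subgroup $\langle t^m,t^6\lambda\rangle$ maps onto the abelianization, which gives the product decomposition in (2). For the groups $H(2)$, $H(5)$ and $H(m)$ with $m\geq7$, see \cite{Milnor}. The action on $H(2)$ is nontrivial because $B(2)$ has abelianization $\Z$.
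\end{proof}

\subsection{Signature invariants}\label{sec:signatures}

\subsubsection{Finite groups}
Let $F$ be a finite group and $V$ a finite-dimensional unitary representation of $F$. Let $Y$ be a closed oriented 3-manifold with a map to $BF$. The bordism group $\Omega_3(BF)\cong H_3(F)$ is finite, so for some $r\geq1$ the union of $r$ copies of $Y$ bounds a 4-manifold $U$ over $BF$. The \textbf{$\rho$-invariant} is
\[\rho(Y;V)=\tfrac1r\bigl(\sigma(U;V)-\dim V\cdot\sigma(U)\bigr),\]
where $\sigma(U;V)$ is the twisted signature. It does not depend on $r$ or $U$ \cite{APS}.

This invariant is additive, and it is an integer if $Y$ itself bounds over $BF$. It therefore induces a homomorphism $\bar\rho_V\colon H_3(F)\to\Q/\Z$, which is natural with respect to subgroups of $F$. We need its value on the lens space $L(q,1)$.

\begin{prop}[\cite{APS,CG}]\label{prop:lens}
Let $P$ be cyclic of order $q$, and let $\omega$ be a faithful character of $P$. There is a generator $\ell$ of $H_3(P)\cong\Z/q$ such that $\bar\rho_{\omega^j}(\ell)=2j^2/q$ for all $j$ prime to $q$.
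\end{prop}

\subsubsection{Infinite groups}
Let $G$ be a countable group with von Neumann algebra $\NN G$, and let $W$ be a compact oriented 4-manifold with a map to $BG$. The intersection form on $H_2(W;\NN G)$ has a signature $\sigma_G(W)\in K_0(\NN G)$, the difference of its positive and negative parts. It has the following properties.

\begin{enumerate}
\item[(S1)] It is additive when two manifolds are glued along boundary components.
\item[(S2)] If the map to $BG$ factors through $BF$ for a subgroup $F$, then $\sigma_G(W)$ is induced from $\sigma_F(W)$.
\item[(S3)] If $W$ is closed, then $\sigma_G(W)=\sigma(W)\cdot[\NN G]$.
\end{enumerate}

Properties (S1) and (S2) are identities between Witt classes of forms; see \cite[Section 5]{COT} and \cite{LS}. Property (S3) is L\"uck's $K_0(\NN G)$-valued version of Atiyah's $L^2$-index theorem \cite{Luck}, applied to the signature operator.

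Now let $N$ be a finite central subgroup of $G$ and let $\psi$ be a character of $N$. Then
\[e_\psi=\frac{1}{|N|}\sum_{z\in N}\psi(z)^{-1}z\]
is a central idempotent of $\CC G$, with trace $1/|N|$. We define the real number
\[\sigma_\psi(W)=|N|\cdot\dim_{\NN G}\bigl(e_\psi\,\sigma_G(W)\bigr).\]
It is additive by (S1), and it equals $\sigma(W)$ for closed $W$ by (S3). If $W$ maps to $BF$ for a finite subgroup $F\supseteq N$, then (S2) gives
\begin{equation}\label{eq:induction}
\sigma_\psi(W)=\sigma(W;V)/\dim V,\qquad\text{where } V=e_\psi\CC F.
\end{equation}

\section{Coprime Twist Indices and Centers of Knotted Tori}\label{sec:tori}

In this section we prove Theorem \ref{thm:tori}. Let $m_1,\dots,m_n\geq2$ be pairwise coprime, and let $K$ be the connected sum of the $m_i$-twist spins of the trefoil. Write $H_i=H(m_i)$, so that
\[\pi K=(H_1*\cdots*H_n)\rtimes\langle t\rangle.\]
Choose $a_i\in H_i$ such that $t$ and $a_ita_i^{-1}$ generate $B(m_i)$. For $i<n$, put $r_i=a_{i+1}a_{i+2}\cdots a_n$.

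Choose $k_i$ congruent to $1$ modulo $m_i$ and to $0$ modulo every other $m_j$, and put $t_i=t^{k_i}$. Then $t_i$ centralizes $H_j$ for all $j\neq i$. The following lemma is a version of the argument in \cite{JP} that such a connected sum has meridional rank two.

\begin{lem}\label{lem:isolate}
\hfill
\begin{enumerate}
\item Both $\langle t_i,a_it_ia_i^{-1}\rangle$ and $\langle t_i,a_i^{-1}t_ia_i\rangle$ contain $H_i$.
\item The conjugates of $r_i$ by powers of $t$ generate $H_{i+1}*\cdots*H_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The first subgroup in (1), together with the central element $t^{m_i}$, generates $B(m_i)$. It therefore has the same commutator subgroup as $B(m_i)$, namely $H_i$. The second subgroup is conjugate to the first in $B(m_i)$.

For (2), the subgroup $\langle t,r_i\rangle$ contains $t_{i+1}$ and $r_it_{i+1}r_i^{-1}=a_{i+1}t_{i+1}a_{i+1}^{-1}$. By (1) it contains $H_{i+1}$, and hence also $a_{i+2}\cdots a_n$. By induction it contains $H_{i+1},\dots,H_n$. Finally, the elements of $\langle t,r_i\rangle$ which are trivial in the abelianization of $\pi K$ form the subgroup generated by the conjugates $t^kr_it^{-k}$.
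\end{proof}

\begin{prop}\label{prop:product}
Let $u\in H_n$, and let $Q$ be the quotient of $H_n$ by the normal closure of $[t,u]$ in $B(m_n)$. There is a 1-handle on $K$ which produces a torus with group
\[(H_1\times\cdots\times H_{n-1}\times Q)\rtimes\langle t\rangle.\]
\end{prop}

\begin{proof}
Attach the handle along
\[w=[a_1,r_1]\,[a_2,r_2]\cdots[a_{n-1},r_{n-1}]\,u,\]
and work in the group $\pi K/\langle\!\langle[t,w]\rangle\!\rangle$. We show by induction on $i<n$ that $H_i$ commutes with $H_{i+1},\dots,H_n$.

By the inductive hypothesis, the first $i-1$ factors of $w$ are trivial. The element $t_i$ commutes with $w$, with every factor of $w$ after $[a_i,r_i]$, and with $r_i$. So it commutes with $a_ir_ia_i^{-1}$. Thus $r_i$ commutes with both $t_i$ and $a_i^{-1}t_ia_i$, and by Lemma \ref{lem:isolate}(1) it centralizes $H_i$. Since $t$ normalizes $H_i$, every $t^kr_it^{-k}$ centralizes $H_i$ as well. Lemma \ref{lem:isolate}(2) completes the inductive step.

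It follows that $w=u$, so $[t,u]=1$. Conversely, the relations $[H_i,H_j]=1$ for $i\neq j$ and $[t,u]=1$ imply $[t,w]=1$. These relations define the stated group.
\end{proof}

The torsion in the center will come from the last factor.

\begin{lem}\label{lem:heisenberg}
Let $d\geq1$, and let $Q_d$ be the quotient of $H(6)$ by the normal closure of $[t,a^d]$ in $B(6)$. Then the center of $Q_d$ is cyclic of order $d$, generated by $\lambda$.
\end{lem}

\begin{proof}
Write $H=H(6)$ and $s'=a^dta^{-d}$. Multiplication by $d$ on $H/\langle\lambda\rangle\cong\Z^2$ extends to an endomorphism of $B(6)/\langle\lambda\rangle$ which fixes $t$ and sends $s$ to $s'$. So in $B(6)$ we have $ts't=\lambda^js'ts'$ for some $j$. This says that $t$ is conjugate to $\lambda^js'$, and hence to $\lambda^jt$. Taking sixth powers, which are central, gives $\lambda^{6j}=1$. Thus $j=0$, and $t\mapsto t$, $s\mapsto s'$ defines an endomorphism $\varphi$ of $B(6)$.

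The map $\varphi$ induces multiplication by $d$ on $H/\langle\lambda\rangle$. Therefore
\[\varphi(H)\cap\langle\lambda\rangle=\langle\lambda^{d^2}\rangle\qquad\text{and}\qquad[H,\varphi(H)]=\langle\lambda^d\rangle.\]
Now $[t,a^d]=\varphi(ts^{-1})$, and $ts^{-1}$ normally generates $H$ in $B(6)$. So the normal closure of $[t,a^d]$ is that of $\varphi(H)$, which is $\varphi(H)\langle\lambda^d\rangle$. This subgroup meets $\langle\lambda\rangle$ in $\langle\lambda^d\rangle$.

Hence $Q_d$ is a central extension of $(\Z/d)^2$ by $\langle\lambda\rangle\cong\Z/d$. Its commutator pairing is the determinant, which is nondegenerate, so its center is $\langle\lambda\rangle$.
\end{proof}

\tori*

\begin{proof}[Proof of Theorem \ref{thm:tori}]
\textbf{Case 1:} Suppose $n\geq1$. Let $m_1,\dots,m_{n-1}$ be distinct primes greater than $5$, let $m_n=6$, and let $u=a_n^d$. Proposition \ref{prop:product} gives a torus with group
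\[G=(H_1\times\cdots\times H_{n-1}\times Q_d)\rtimes\langle t\rangle.\]
By Lemmas \ref{lem:trefoil} and \ref{lem:heisenberg}, the direct product has center $\Z^{n-1}\oplus\Z/d$, and $t$ acts trivially on this center. So this group is the kernel of the abelianization map restricted to $\zeta G$. The image of $\zeta G$ is infinite cyclic, because $t^{m_1\cdots m_n}$ is central. Hence $\zeta G\cong\Z^n\oplus\Z/d$.

\textbf{Case 2:} Suppose $n=0$. Fox found a 2-knot $J$ with meridian $x$ and group $\Phi=\langle x,c\mid xcx^{-1}=c^2\rangle$ \cite[Example 10]{Fox}. This group has trivial center. Form the satellite of the 6-twist spun trefoil along $t^6$ with companion $J$, so that $x=t^6$, and attach a 1-handle along $w=c\lambda c^{-1}a^d$.

In the resulting group, $x$ commutes with $w$ and with $a^d$, so it commutes with $c\lambda c^{-1}$. This says that $c^2\lambda c^{-2}=c\lambda c^{-1}$. The relation $[t,w]=1$ is therefore equivalent to the two relations $[c,\lambda]=1$ and $[t,a^d]=1$, and the group of the torus is
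\[(Q_d\rtimes\langle t\rangle)*_{\langle x\rangle\times\langle\lambda\rangle}(\Phi\times\langle\lambda\rangle).\]
Its center is $\langle\lambda\rangle\cong\Z/d$.
\end{proof}

\section{Central Torsion in 2-Knot Groups}\label{sec:torsion}

Throughout this section, $M$ is a closed oriented 4-manifold with the homology of $S^1\times S^3$. We write $G=\pi_1(M)$, and $\widetilde M$ for the universal cover. Our goal is the following theorem.

\begin{thm}\label{thm:torsion}
The torsion subgroup of $\zeta G$ has order at most two.
\end{thm}

\subsection{Finite central subgroups and the universal cover}
We begin with a consequence of $\chi(M)=0$. Arguments of this type, which combine the Euler characteristic with a finiteness property of a coefficient ring, are used throughout \cite{Hillman02}.

\begin{lem}\label{lem:acyclic}
Let $N$ be a finite central subgroup of $G$, let $\psi$ be a nontrivial character of $N$, and let $S=e_\psi\CC G$. Then the chain complex $S\otimes_{\Z G}C_*(\widetilde M)$ is contractible.
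\end{lem}

\begin{proof}
Choose $z\in N$ with $\psi(z)\neq1$, and let $L$ be a left or right $S$-module. The element $z$ acts on $L$ by a scalar different from $1$. Since $z$ is central, it also acts as the identity on $H_*(G;L)$, so $H_*(G;L)=0$. Hence $H_i(M;L)=0$ for $i\leq1$. By Poincar\'e duality, $H^i(M;L)=0$ for $i\geq3$.

Our complex consists of finitely generated free $S$-modules, and these vanishing statements let us split off contractible summands from both of its ends. It is therefore chain homotopy equivalent to a finitely generated projective module $E$, concentrated in degree two. In $K_0(S)$ we have $[E]=\chi(M)[S]=0$, so $E\oplus S^k\cong S^k$ for some $k$.

By a theorem of Kaplansky, one-sided inverses of square matrices over $\CC G$ are two-sided \cite{Montgomery}. The same then holds over its direct factor $S$, and so $E=0$.
\end{proof}

\begin{lem}\label{lem:onto}
Let $N$ be a finite central subgroup of $G$. Then the natural map $H_3(\widetilde M/N)\to H_3(N)$ is surjective.
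\end{lem}

\begin{proof}
We first check that $H_2(\widetilde M)$ is torsion-free. By duality it is the direct limit of the groups $H^2(\widetilde M,\widetilde M\setminus D)$ over compact sets $D$. Since $\widetilde M$ is simply connected, $H_1(\widetilde M,\widetilde M\setminus D)\cong\widetilde H_0(\widetilde M\setminus D)$ is free abelian. By the universal coefficient theorem, each group in the direct limit is torsion-free.

By Lemma \ref{lem:acyclic}, no nontrivial character of $N$ occurs in $H_2(\widetilde M;\CC)$. So $N$ acts trivially on $H_2(\widetilde M)$. The spectral sequence of the cover $\widetilde M\to\widetilde M/N$ now gives an exact sequence
\[H_3(\widetilde M/N)\longrightarrow H_3(N)\longrightarrow H_0(N;H_2(\widetilde M))=H_2(\widetilde M).\]
The second map goes from a finite group to a torsion-free group, so it is zero.
\end{proof}

\subsection{Splitting along 3-manifolds}
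We next find explicit generators for the group $H_3(\widetilde M/N)$.

\begin{con}\label{con:split}
By Dunwoody's accessibility theorem \cite{Dunwoody}, $G$ is the fundamental group of a finite graph of groups in which each edge group $F_e$ is finite, and each vertex group $G_v$ is finitely generated with at most one end. There may be no edges. We may assume that the action on the Bass--Serre tree $T$ is minimal.

The fixed set of a finite central subgroup is a nonempty invariant subtree, so it is all of $T$. Thus every finite central subgroup lies in every edge group and every vertex group.

Take as a model for $BG$ the corresponding graph of spaces, with a cylinder $BF_e\times[-1,1]$ for each edge $e$. Make the classifying map $M\to BG$ transverse to each $BF_e\times\{0\}$, and let $Y_e\subseteq M$ be the preimage. This is a closed oriented 3-manifold, possibly disconnected, with a map to $BF_e$. We write $y_e\in H_3(F_e)$ for the class it represents.
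\end{con}

For a subgroup $C$ of a finite group $F$, let $\tr^F_C\colon H_3(F)\to H_3(C)$ denote the transfer. It sends the class of a 3-manifold over $BF$ to the class of its cover associated with $C$.

\begin{prop}\label{prop:essential}
Let $C$ be a central subgroup of $G$ of prime order $p$. Then there is an edge $e$ with $\tr^{F_e}_C(y_e)\neq0$.
\end{prop}

\begin{proof}
Let $L=\Z[G/C]$. Poincar\'e duality gives $H_3(\widetilde M/C)\cong H^1(M;L)=H^1(G;L)$.

As a $G_v$-module, $L$ is a direct sum of copies of $\Z[G_v/C]$. Since $C$ is finite and acts trivially on this torsion-free module, the inflation-restriction sequence gives
\[H^1(G_v;\Z[G_v/C])\cong H^1(G_v/C;\Z[G_v/C]).\]
The right side vanishes because $G_v/C$ has at most one end. As $G_v$ is finitely generated, it follows that $H^1(G_v;L)=0$. By the Mayer--Vietoris sequence, $H^1(G;L)$ is then generated by the images of the groups $H^0(F_e;L)$.

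The group $H^0(F_e;L)$ has a basis consisting of the sums over the $F_e$-orbits in $G/C$. These orbits correspond to the edges $\tilde e$ of $T$ lying over $e$. The connecting homomorphism is given by the Thom class of $Y_e$. So the image of the basis element for $\tilde e$ is Poincar\'e dual to the part of the preimage of $Y_e$ in $\widetilde M/C$ which lies over $\tilde e$. This part is a translate of the finite cover of $Y_e$ associated with $C\subseteq F_e$. Since $C$ is central, all of these translates represent the same class $\tr^{F_e}_C(y_e)$ in $H_3(C)$.

By Lemma \ref{lem:onto}, the classes $\tr^{F_e}_C(y_e)$ generate $H_3(C)\cong\Z/p$. So one of them is nonzero.
\end{proof}

A nonzero transfer restricts the edge group severely.

\begin{lem}\label{lem:sylow}
Let $F$ be a finite group with a central subgroup $C$ of prime order $p$, and suppose $\tr^F_C\neq0$. Then $C$ is the only subgroup of $F$ of order $p$. In particular, a Sylow $p$-subgroup of $F$ is cyclic or generalized quaternion.
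\end{lem}

\begin{proof}
Otherwise $F$ contains $E=C\times\Z/p$, and $\tr^F_C$ factors through $\tr^E_C$. Let $\iota\colon C\to E$ be the inclusion and $\kappa\colon E\to C$ the projection. Then
\[\tr^E_C=\kappa_*\iota_*\tr^E_C=p\,\kappa_*=0,\]
a contradiction. The last statement is the classification of $p$-groups with a unique subgroup of order $p$ \cite[Theorem IV.4.3]{Brown}.
\end{proof}

\subsection{Nonseparating and separating edges}
Each of the two types of edge carries its own restriction.

\begin{lem}\label{lem:nonsep}
If the edge $e$ does not separate the graph, then every finite central subgroup of $G$ lies in $[F_e,F_e]$.
\end{lem}

\begin{proof}
In this case $G$ is an HNN extension of a group $A$ along $F_e$, with some stable letter $\tau$. There is an exact sequence
\[H_2(G)\longrightarrow H_1(F_e)\longrightarrow H_1(A),\]
in which the second map is $[z]\mapsto[z]-[\tau z\tau^{-1}]$. This map is injective because $H_2(G)=0$, and it kills the class of every element which is central in $G$.
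\end{proof}

\begin{lem}\label{lem:sep}
Suppose the edge $e$ separates the graph. Let $N$ be a finite central subgroup of $G$, let $\psi$ be a nontrivial character of $N$, and let $V=e_\psi\CC F_e$. Then $\rho(Y_e;V)=0$.
\end{lem}

\begin{proof}
The manifold $Y_e$ bounds a compact submanifold $W\subseteq M$, the preimage of one side of $BF_e\times\{0\}$. With any coefficients, the intersection form of $W$ factors through the second homology of $M$. We have $H_2(M)=0$ by hypothesis, and $H_2(M;e_\psi\NN G)=0$ by Lemma \ref{lem:acyclic}. Hence $\sigma(W)=\sigma_\psi(W)=0$.

Choose $U$ over $BF_e$ whose boundary is $r$ copies of $Y_e$. Gluing $r$ copies of $-W$ to $U$ gives a closed manifold $X$ over $BG$. By additivity and (S3),
\[\sigma_\psi(U)=\sigma_\psi(X)=\sigma(X)=\sigma(U).\]
By \eqref{eq:induction}, this says that $\sigma(U;V)=\dim V\cdot\sigma(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
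Suppose that $\zeta G$ has more than two elements of finite order. Then it has a subgroup $N$ isomorphic to $\Z/2\oplus\Z/2$, to $\Z/4$, or to $\Z/p$ for an odd prime $p$. In the first two cases set $p=2$. Let $C\subseteq N$ have order $p$, and let $e$ be the edge given by Proposition \ref{prop:essential}. Write $F=F_e$ and $y=y_e$, and let $P$ be a Sylow $p$-subgroup of $F$. It contains the central $p$-group $N$.

Lemma \ref{lem:sylow} rules out $\Z/2\oplus\Z/2$, so $N$ is cyclic of order $n$, where $n$ is $4$ or an odd prime. A generalized quaternion group has center of order two, so the same lemma shows that $P$ is cyclic. Write $|P|=q=nm$.

The group-theoretic transfer $F\to P$ sends each $z\in N$ to $z^{[F:P]}$, because $z$ is central. This is a homomorphism to an abelian group which is injective on $N$, so $N$ does not lie in $[F,F]$. By Lemma \ref{lem:nonsep}, the edge $e$ is separating.

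Let $\omega$ be a faithful character of $P$, let $\psi=\omega|_N$, and let $V=e_\psi\CC F$. Lemma \ref{lem:sep} gives $\bar\rho_V(y)=0$. The $p$-primary component $y'$ of $y$ is an integer multiple of $y$, so $\bar\rho_V(y')=0$ as well. We now compute this number directly.

The image of $H_3(P)\to H_3(F)$ is the $p$-primary subgroup. So $y'$ is the image of $c\ell$ for some integer $c$, with $\ell$ as in Proposition \ref{prop:lens}. Since $\tr^F_C(y')=\tr^F_C(y)$ is nonzero in $H_3(C)\cong\Z/p$, the integer $c$ is prime to $p$.

As a $\CC P$-module, $\CC F$ is free of rank $[F:P]$. So $V|_P$ consists of $[F:P]$ copies of
\[e_\psi\CC P=\bigoplus_{i=0}^{m-1}\omega^{1+ni}.\]
By Proposition \ref{prop:lens}, $\bar\rho_V(y')$ is $c\,[F:P]$ times
\[\frac{2}{nm}\sum_{i=0}^{m-1}(1+ni)^2=\frac2n+2(m-1)+\frac{n(m-1)(2m-1)}{3}.\]
The last term is an integer. Indeed, either $n=3$, or $m$ is prime to $3$ and then $3$ divides $(m-1)(2m-1)$. Therefore
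\[\bar\rho_V(y')=\frac{2c\,[F:P]}{n}\in\Q/\Z.\]
This is nonzero, because $c\,[F:P]$ is prime to $n$ and $n>2$. We have reached a contradiction.
\end{proof}

\section{The Centers of 2-Knot Groups}\label{sec:classification}

The bound on the rank is due to Hillman \cite{Hillman81,Hillman02}. We include a short proof for completeness.

\begin{prop}\label{prop:rank}
The center of a 2-knot group $G=\pi K$ has rank at most two.
\end{prop}

\begin{proof}
Suppose that $A\cong\Z^3$ is central, and let $M=M(K)$. The Lyndon--Hochschild--Serre spectral sequence gives $H^i(G;\Z G)\cong H^{i-3}(G/A;\Z[G/A])$, which vanishes for $i\leq2$.

A group with an infinite abelian normal subgroup has vanishing first $L^2$-Betti number \cite{ChG}. For a closed oriented 4-manifold with $\chi=0$, this vanishing implies $\pi_2(M)\cong H^2(G;\Z G)$; see \cite{Eckmann} and \cite[Chapter 3]{Hillman02}. Also $H_3(\widetilde M)\cong H^1(G;\Z G)$, and $H_4(\widetilde M)=0$. So $M$ is aspherical.

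Thus $H^4(G;\Z G)\cong\Z$, which means that $G/A$ has two ends. Hence $A$ lies in a finite-index subgroup $G_0\cong\Z^4$. The transfer $G\to G_0$ raises each element of $A$ to the power $[G:G_0]$, so it is injective on $A$. This is impossible, since it factors through $H_1(G)\cong\Z$.
\end{proof}

\spheres*

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
If $\zeta G$ is torsion-free, apply Proposition \ref{prop:rank}. Otherwise its torsion subgroup is $\Z/2$, by Theorem \ref{thm:torsion} applied to $M(K)$. By Proposition \ref{prop:essential}, the tree $T$ of Construction \ref{con:split} then has an edge.

If $\zeta G$ is a torsion group we are done, so let $z\in\zeta G$ have infinite order. If $z$ fixed a point of $T$, then by minimality it would fix all of $T$ and lie in a finite edge group. So $z$ translates along an axis. This axis is $G$-invariant, hence equal to $T$. Thus $G$ acts on a line with finite edge stabilizers, and is virtually cyclic. Its center is then finitely generated of rank one, so $\zeta G\cong\Z\oplus\Z/2$.
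\end{proof}

\five*

\begin{proof}
By Theorem \ref{thm:spheres}, it remains to realize the five groups, which standard constructions do. Spinning preserves the knot group, so the spun figure-eight knot has trivial center. The unknot gives $\Z$. By Lemma \ref{lem:trefoil}, the 5-twist and 7-twist spins of the trefoil give $\Z\oplus\Z/2$ and $\Z^2$.

For $\Z/2$, let $\gamma\in H(5)$ have order four. Form the satellite of the 5-twist spun trefoil along $\gamma$, with the 2-twist spun trefoil as companion. Its group is
\[(H(5)\times\Z)*_{\langle\gamma\rangle}(\Z/3\rtimes\langle\gamma\rangle),\]
where $\gamma$ inverts $\Z/3$. The center of this group is $\langle\gamma^2\rangle\cong\Z/2$.
\end{proof}

Comparing the two main theorems gives the following.

\begin{cor}
If $n\geq3$ or $d\geq3$, then the group of the torus in Theorem \ref{thm:tori} is not a 2-knot group. In particular, that torus is not the connected sum of a 2-knot and an unknotted torus.
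\end{cor}

\begin{rem}\label{rem:top}
Theorem \ref{thm:spheres} and Corollary \ref{cor:five} also hold for locally flat 2-knots, with the same proof. Normal bundles and transversality are available by \cite[Chapter 9]{FQ}, and $M(K)$ has the homotopy type of a finite complex. The identity $\sigma_\psi(X)=\sigma(X)$ extends to closed topological 4-manifolds, because both sides are bordism invariants and every topological bordism class over $BG$ has a smooth multiple; compare \cite[Lemma 5.9]{COT}.
\end{rem}

We close with the two points which our arguments leave open.

\begin{quest}
Is the center of every 2-knot group finitely generated? By Theorem \ref{thm:spheres}, a counterexample would have torsion-free center.
\end{quest}

\begin{quest}
Is every finitely generated abelian group the center of the group of a knotted torus? Theorem \ref{thm:tori} covers those with cyclic torsion subgroup.
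\end{quest}

\end{document}
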